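\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of nonexistence of vanishing-viscosity limits]
{A short proof of the nonexistence of vanishing-viscosity limits for mechanical ergodic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Tran, and Yu found a potential $F\in C^3(\T)$ for which the normalized solutions of
\[
    \frac12|(\phi^\ep)'|^2+F(x)-\ep(\phi^\ep)''=c(\ep)\qquad\text{on }\T
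\]
have no limit as $\ep\to0$. We prove their theorem by one-variable calculus, with no spectral analysis. The solution is compared first with its own translate and then with a trigonometric polynomial. The same proof gives an example with $F\in C^\infty(\T)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The selection problem}
Given a potential $F\in C^3(\T^n)$ on the torus $\T^n=\R^n/\Z^n$ and a viscosity $\ep>0$, exactly one pair $(\phi^\ep,c(\ep))\in C^2(\T^n)\times\R$ satisfies
\begin{equation}\label{eq:HJ}
    \frac12|D\phi^\ep|^2+F(x)-\ep\Delta\phi^\ep=c(\ep)\quad\text{on }\T^n,
    \qquad \phi^\ep(0)=0.
\end{equation}
This classical fact holds because the equation says that $e^{-\phi^\ep/(2\ep)}$ is a positive eigenfunction of $-2\ep^2\Delta-F$. The following question goes back to Jauslin, Kreiss, and Moser \cite{JKM}.

\begin{problem}\label{prob}
Does $\phi^\ep$ have a limit in $C(\T^n)$ as $\ep\to0$?
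\end{problem}

{\bf Motivation:} Every subsequential limit of $\phi^\ep$ is a viscosity solution of
\[
    \frac12|D\phi|^2+F(x)=\max F\qquad\text{on }\T^n.
\]
If $F$ has several isolated maximum points, this equation has many solutions vanishing at $0$. Problem~\ref{prob} asks whether a small viscosity singles out one of them.

\medskip

{\bf Positive results:} Suppose that the maximum points of $F$ are nondegenerate. Convergence holds if $\operatorname{tr}\sqrt{-D^2F}$ is smallest at exactly one of them; see \cite{JKM} for $n=1$ and \cite{A,AIPS} for higher dimensions. Iturriaga and S\'anchez Morgado \cite{ISM} recently treated the case where a tie is broken by a later term in the expansions of the local ground-state energies.

\medskip

{\bf Negative results:} Liu, Tran, and Yu \cite{LTY} showed that the answer to Problem~\ref{prob} is no in general. Their potential has two wells. They expand the first Dirichlet eigenvalue of each well up to $o(\ep^2)$ and find that the two wells take turns being lower. They then convert the eigenvalue gap into a pointwise bound by means of an Agmon estimate, a partition of unity, and the Harnack inequality. Mitake, Ni, and Tran \cite[Section 4.2]{MNT} adapt this argument to equations with a small discount term. The underlying sensitivity of a double well to tiny asymmetries is well known; see \cite{Simon}.

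\medskip

This note gives a direct proof of the theorem of \cite{LTY}. Its starting point is that $c(\ep)$ cancels when the equations at the two wells are subtracted, so no eigenvalue has to be expanded.

\subsection{Settings and the main result}
We use the example of \cite{LTY} unchanged. Take $n=1$ and $a=1/2$, and fix $A\ne0$ and $0<\rho<1/20$ with $2|A|\rho^2\le1/4$. Put
\[
    \omega(s):=\sin\bigl(\log\log(1/s)\bigr)\qquad\text{for }0<s<1.
\]
Consider any $V\in C^3(\T)$ that vanishes at $0$ and $a$, is positive elsewhere, and satisfies
\begin{equation}\label{eq:V}
    V(x)=\frac12x^2+Ax^4\omega(|x|),\qquad
    V(x+a)=\frac12x^2-Ax^4\omega(|x|)
\end{equation}
for $0<|x|<\rho$. Let $d(x)$ be the distance in $\T$ from $x$ to $\{0,a\}$. The quartic terms in \eqref{eq:V} are at most $x^2/8$ in absolute value, so for some $\Lambda\ge1$,
\begin{equation}\label{eq:quadratic}
    \Lambda^{-1}d^2\le V\le\Lambda d^2\qquad\text{on }\T.
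\end{equation}
As in \cite{LTY}, the viscosities of interest are those at which $\omega(\sqrt\ep)$ is extremal:
\[
    S_\pm:=\bigl\{\ep\in(0,1):A\,\omega(\sqrt\ep)=\pm|A|\bigr\}.
\]
Both sets accumulate at $0$, since $\omega(\sqrt\ep)=(-1)^k$ for $\ep=\exp(-2e^{\pi/2+k\pi})$, $k\in\Z$.

\begin{theorem}[Liu--Tran--Yu \cite{LTY}]\label{thm:main}
Let $V$ be as above, and let $\phi^\ep$ solve \eqref{eq:HJ} with $F=-V$. There is $\delta>0$ such that, for all small $\ep$,
\[
    \phi^\ep(a)<-2\delta\quad\text{if }\ep\in S_+,
    \qquad
    \phi^\ep(a)>2\delta\quad\text{if }\ep\in S_-.
\]
In particular, $\phi^\ep$ has no limit in $C(\T)$ as $\ep\to0$.
\end{theorem}

The proof is self-contained, but its two devices have a history. The first is to subtract two equations and integrate against the weight $e^{-\phi^\ep/\ep}$. This is an instance of the nonlinear adjoint method of Evans \cite{Evans} (compare \cite[Section 4.1]{MNT}), and after the Hopf--Cole transform it is Picone's identity \cite{Picone}. The second is to touch $\phi^\ep$ from below by a smooth subsolution of the limit equation that is strict away from the wells. This is standard in weak KAM theory; see, for instance, \cite{AIPS}. Our contribution is to apply the first device to $\phi^\ep$ and its translate, on an interval whose length is chosen so that crude a priori bounds suffice.

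\subsection*{Notations}
Functions on $\T$ are identified with $1$-periodic functions on $\R$. The letter $C$ stands for positive constants that may vary between occurrences. These constants, and the threshold implicit in ``small $\ep$'', depend only on $V$, $A$, and $\rho$. We usually write $\phi$ for $\phi^\ep$, so that
\begin{equation}\label{eq:ODE}
    \frac12(\phi')^2-\ep\phi''=V+c(\ep)\quad\text{on }\T,\qquad\phi(0)=0.
\end{equation}

\subsection*{Organization of the paper}
Section~\ref{sec:apriori} records two elementary bounds. Section~\ref{sec:comparison} compares $\phi$ with its translate. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, followed by the smooth example and the consequence for ground-state measures.

\section{A priori estimates}\label{sec:apriori}

The following bounds are standard. The exponent $2/3$ is not optimal, but it is enough here.

\begin{lemma}\label{lem:apriori}
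Let $L:=\sqrt{2\max V}$. For $0<\ep<1$,
\[
    |\phi'|\le L\quad\text{on }\T,\qquad c(\ep)\ge-C\ep^{2/3}.
\]
\end{lemma}

\begin{proof}
Evaluating \eqref{eq:ODE} at a minimum point of $\phi$ gives $c(\ep)\le0$. At a maximum or minimum point of $\phi'$ we have $\phi''=0$, and so $\frac12(\phi')^2\le\max V$ there. This proves the first bound.

Next, average the inequality $c(\ep)\ge-V-\ep\phi''$ over $[0,s]$. By \eqref{eq:quadratic} and the first bound, $c(\ep)\ge-\Lambda s^2-2L\ep/s$. Take $s=\ep^{1/3}$.
\end{proof}

\section{A comparison lemma}\label{sec:comparison}

For $\ep\in S_+$, the well at $0$ lies above the well at $a$ over a wide range of scales. The next lemma shows that this prevents $\phi$ from growing quadratically on both sides of $0$.

\begin{lemma}\label{lem:comparison}
Let $\ep\in S_+$ be small, and set $r:=\ep^{1/8}$. Then
\[
    m:=\min\{\phi(r),\phi(-r)\}\le\sqrt\ep.
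\]
\end{lemma}

\begin{proof}
We may assume that $2\ep<r<\rho$. Put $w(x):=\phi(x+a)-\phi(x)$. Subtracting \eqref{eq:ODE} at $x+a$ from \eqref{eq:ODE} at $x$ gives
\[
    V(x)-V(x+a)=\ep w''-\phi'w'-\frac12(w')^2
    \le\ep\,e^{\phi/\ep}\bigl(e^{-\phi/\ep}w'\bigr)'.
\]
Multiply by $e^{-\phi/\ep}$ and integrate over $[-r,r]$. By \eqref{eq:V} and the bound $|w'|\le2L$,
\begin{equation}\label{eq:key}
    I:=\int_{-r}^{r}2Ax^4\omega(|x|)\,e^{-\phi(x)/\ep}\,dx
    \le\ep\Bigl[e^{-\phi/\ep}w'\Bigr]_{-r}^{r}
    \le4L\ep\,e^{-m/\ep}.
\end{equation}

We now bound $I$ from below. If $\ep^2\le|x|\le r$, then $|x|=(\sqrt\ep)^{t}$ with $1/4\le t\le4$. Since $\ep\in S_+$ and $\log4<\pi/2$,
\[
    A\,\omega(|x|)=A\sin\Bigl(\log\log\frac1{\sqrt\ep}+\log t\Bigr)
    =|A|\cos(\log t)\ge|A|\cos(\log4)>0.
\]
Hence $I$ can only decrease if we integrate over $[\ep,2\ep]\cup[-\ep^2,\ep^2]$ alone. On this set $|\phi|\le2L\ep$, so the weight $e^{-\phi/\ep}$ lies between $e^{-2L}$ and $e^{2L}$. Therefore
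\begin{equation}\label{eq:lower}
    I\ge C^{-1}\ep^5-C\ep^{10}.
\end{equation}
For small $\ep$, \eqref{eq:key} and \eqref{eq:lower} give $e^{-m/\ep}\ge C^{-1}\ep^4$. Thus $m\le4\ep\log(1/\ep)+C\ep\le\sqrt\ep$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the test function
\[
    \psi(x):=\delta(\cos2\pi x-\cos4\pi x),\qquad \delta:=\frac1{20\pi^2\sqrt\Lambda}.
\]
It satisfies $\psi(0)=0$, $\psi(a)=-2\delta$, and $\psi(x)\ge\delta x^2$ near $0$. Moreover, $\psi'(0)=\psi'(a)=0$ and $|\psi''|\le\Lambda^{-1/2}$, so $(\psi')^2\le\Lambda^{-1}d^2\le V$ on $\T$.

Let $y$ be a minimum point of $h:=\phi-\psi$ on $\T$. Then $\phi'(y)=\psi'(y)$ and $\phi''(y)\ge\psi''(y)$, and \eqref{eq:ODE} gives
\[
    V(y)+c(\ep)\le\frac12\psi'(y)^2-\ep\psi''(y)\le\frac12V(y)+\ep.
\]
By Lemma~\ref{lem:apriori}, $V(y)\le C\ep^{2/3}$, and so $d(y)\le C\ep^{1/3}$ by \eqref{eq:quadratic}. Since $|h'|\le C$, it follows that
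\begin{equation}\label{eq:wells}
    \min\{h(0),h(a)\}\le\min_\T h+C\ep^{1/3}.
\end{equation}

Now let $\ep\in S_+$ be small. By Lemma~\ref{lem:comparison}, $h\le\ep^{1/2}-\delta\ep^{1/4}$ at one of the points $\pm\ep^{1/8}$. Hence \eqref{eq:wells} yields
\[
    \min\{h(0),h(a)\}\le\ep^{1/2}-\delta\ep^{1/4}+C\ep^{1/3}<0.
\]
But $h(0)=0$. Therefore $h(a)<0$, that is, $\phi^\ep(a)<-2\delta$.

Finally, the potential $V(\cdot+a)$ satisfies the same hypotheses as $V$, with the same $\Lambda$ and with $-A$ in place of $A$. This change of sign exchanges $S_+$ and $S_-$. The corresponding normalized solution is $\phi^\ep(\cdot+a)-\phi^\ep(a)$, whose value at $a$ is $-\phi^\ep(a)$. The case just proved therefore gives $\phi^\ep(a)>2\delta$ for small $\ep\in S_-$.
\end{proof}

\begin{remark}[Infinite regularity]
Examples of class $C^k$ for each finite $k$ are given in \cite[Remark 4.1]{LTY}. The proof above also yields one of class $C^\infty$. In \eqref{eq:V}, replace $x^4$ by $b(|x|)$, where
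\[
    b(s):=s^4\exp(-s^{-1/3}).
\]
Each derivative of $b(|x|)\omega(|x|)$ is $O\bigl(|x|^{-N}\exp(-|x|^{-1/3})\bigr)$ as $x\to0$, for some $N$. So this function extends smoothly to $0$, and $V$ can be chosen in $C^\infty(\T)$.

Since $b(s)\le s^4$, the bounds \eqref{eq:quadratic} still hold. Since $b$ is increasing, \eqref{eq:lower} is replaced by $I\ge b(\ep)(C^{-1}\ep-C\ep^2)$. For small $\ep$, \eqref{eq:key} then gives $e^{-m/\ep}\ge C^{-1}b(\ep)$, and so
\[
    m\le\ep^{2/3}+4\ep\log(1/\ep)+C\ep\le\sqrt\ep.
\]
Thus Lemma~\ref{lem:comparison} remains true, and the rest of the proof is unchanged. Theorem~\ref{thm:main} therefore holds for a smooth potential whose two wells are nondegenerate and have the same Taylor series.
\end{remark}

The statement of \cite{LTY} about ground states can also be read off from \eqref{eq:wells}. The square of the $L^2$-normalized ground state of $-2\ep^2\frac{d^2}{dx^2}+V$ is the density of the probability measure
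\[
    \mu_\ep:=\frac{e^{-\phi^\ep/\ep}\,dx}{\int_\T e^{-\phi^\ep/\ep}\,dx}.
\]

\begin{corollary}[Ground-state measures \cite{LTY}]
As $\ep\to0$, the measures $\mu_\ep$ converge weakly to the Dirac mass at $a$ along $S_+$, and to the Dirac mass at $0$ along $S_-$.
\end{corollary}

\begin{proof}
By the symmetry used above, it suffices to treat small $\ep\in S_+$. Then $h(a)<h(0)$, so \eqref{eq:wells} says that
\[
    \phi(x)-\phi(a)\ge\psi(x)-\psi(a)-C\ep^{1/3}\qquad\text{for all }x\in\T.
\]
Let $K\subset\T\setminus\{a\}$ be compact. As $a$ is the only global minimum point of $\psi$, there is $\eta>0$ such that $\phi-\phi(a)\ge\eta$ on $K$ for all sufficiently small $\ep\in S_+$. On the other hand, $\phi-\phi(a)\le L\ep$ on $[a,a+\ep]$. Hence $\mu_\ep(K)\le\ep^{-1}e^{L-\eta/\ep}\to0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{A}
N. Anantharaman,
\emph{On the zero-temperature or vanishing viscosity limit for certain Markov processes arising from Lagrangian dynamics},
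J. Eur. Math. Soc. \textbf{6} (2004), 207--276.

\bibitem{AIPS}
N. Anantharaman, R. Iturriaga, P. Padilla, H. S\'anchez-Morgado,
\emph{Physical solutions of the Hamilton--Jacobi equation},
Discrete Contin. Dyn. Syst. Ser. B \textbf{5} (2005), 513--528.

\bibitem{Evans}
L. C. Evans,
\emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE},
Arch. Ration. Mech. Anal. \textbf{197} (2010), 1053--1088.

\bibitem{ISM}
R. Iturriaga, H. S\'anchez Morgado,
\emph{On the vanishing viscosity for mechanical Hamilton--Jacobi equation},
arXiv:2612.48298.

\bibitem{JKM}
H. R. Jauslin, H. O. Kreiss, J. Moser,
\emph{On the forced Burgers equation with periodic boundary conditions},
Differential Equations: La Pietra 1996, Proc. Sympos. Pure Math. \textbf{65}, Amer. Math. Soc., Providence, RI, 1999, 133--153.

\bibitem{LTY}
Z. Liu, H. V. Tran, Y. Yu,
\emph{Nonexistence of vanishing-viscosity limits for mechanical Hamiltonian ergodic problems},
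arXiv preprint, May 2026.

\bibitem{MNT}
H. Mitake, P. Ni, H. V. Tran,
\emph{Vanishing discount and viscosity selection problems for mechanical Hamilton--Jacobi equations},
arXiv:2609.24009.

\bibitem{Picone}
M. Picone,
\emph{Sui valori eccezionali di un parametro da cui dipende un'equazione differenziale lineare ordinaria del second'ordine},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{11} (1910).

\bibitem{Simon}
B. Simon,
\emph{Semiclassical analysis of low lying eigenvalues. IV. The flea on the elephant},
J. Funct. Anal. \textbf{63} (1985), 123--136.

\end{thebibliography}

\end{document}
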